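\documentclass{amsart}

\usepackage{amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}

\newcommand{\cN}{\mathcal{N}}
\DeclareMathOperator{\Var}{Var}

\title{Koksma's theorem and Schnorr randomness}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Koksma's metric theorem says that if the derivatives of the functions $u_n$ have monotone differences, bounded away from zero, then $(u_n(x))$ is uniformly distributed modulo one for almost every $x$. Call $x$ \emph{Koksma random} if this conclusion holds for all computable sequences of that kind. Becher and Grigorieff proved that Schnorr random reals are Koksma random, leaving the converse open. We show that the converse fails, but that it becomes true when monotonicity is relaxed to a condition of bounded variation. The counterexample comes from an effectively closed set that meets only $2^{O(\sqrt{n \log n})}$ dyadic intervals of length $2^{-n}$ and carries a measure for which Koksma's theorem holds. The order $\sqrt{n \log n}$ is best possible. We also show that the numbers whose powers are not uniformly distributed form a set of Fourier dimension one, so that Koksma randomness is strictly stronger than its linear analogue.
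\end{abstract}

\maketitle

\section{Introduction}

Recall that a real sequence is \emph{uniformly distributed modulo one} when, for each subinterval of $[0,1]$, the proportion of its first $N$ fractional parts lying in that subinterval tends to its length. Call a sequence $(u_n)_{n \geq 1}$ of continuously differentiable real functions on $[0,1]$ a \emph{Koksma sequence} if there is a $K > 0$ such that, whenever $m \neq n$, the function $u_n' - u_m'$ is monotone and $|u_n' - u_m'| \geq K$. The following is due to Koksma \cite{koksma}; see also \cite[Chapter 1, Theorem 4.3]{kn}.

\begin{theorem}
If $(u_n)$ is a Koksma sequence, then $(u_n(x))$ is uniformly distributed modulo one for almost every $x \in [0,1]$.
\end{theorem}

\noindent The case $u_n(x) = a_n x$, with distinct integers $a_n$, is Weyl's theorem \cite{weyl}. The case $u_n(x) = (x+c)^n$, with $c \geq 1$, shows that the powers of almost every number greater than one are uniformly distributed.

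Say that $(u_n)$ is \emph{computable} if $u_n$ and $u_n'$ are computable uniformly in $n$. We call $x \in [0,1]$ \emph{Koksma random} if $(u_n(x))$ is uniformly distributed modulo one for every computable Koksma sequence. Avigad \cite{avigad} studied the weaker property of being \emph{UD random}, in which only the sequences $a_n x$ are allowed. He showed that it follows from Schnorr randomness and does not imply Kurtz randomness. Becher and Grigorieff \cite{bg} extended the first of these results, so that
\[
 \text{Schnorr random} \;\Longrightarrow\; \text{Koksma random} \;\Longrightarrow\; \text{UD random}.
\]
They also gave a sufficient condition for Schnorr randomness, but it requires equidistribution with respect to effectively open sets rather than intervals. This leaves open whether ordinary uniform distribution of Koksma sequences characterizes Schnorr randomness. We will see that it does not, and that neither implication can be reversed.

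The obstruction is the monotonicity hypothesis. The usual proof of Koksma's theorem uses it only to bound the variation of $1/(u_n' - u_m')$. In Section~\ref{schnorr:section} we show that if one assumes such a bound instead, then the effective form of the theorem characterizes Schnorr randomness exactly.

In Section~\ref{kurtz:section} we construct a measure, carried by an effectively closed set of box dimension zero, relative to which Koksma's theorem holds as stated. Its typical points are Koksma random but not Kurtz random. Metric theorems for $(x^n)$ and related sequences are known for self-similar measures \cite{acww,baker,bb}. Here a single measure has to serve for all Koksma sequences, including the linear ones, with no control on second derivatives. Section~\ref{lower:section} shows that our set is as small as possible, up to a constant factor in the logarithm of its covering numbers.

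Section~\ref{powers:section} concerns the set of $x > 1$ for which $(x^n)$ is not uniformly distributed. This set is known to have full Hausdorff dimension \cite{bm}. We show that it has full Fourier dimension, and deduce that some UD random reals are not Koksma random.

\section{A characterization of Schnorr randomness}
\label{schnorr:section}

We refer to \cite{dh} for background on algorithmic randomness. Write $\lambda$ for Lebesgue measure. A real is \emph{Kurtz random} if it lies in no effectively closed null set. It is \emph{Schnorr random} if it lies in no set $\bigcap_j G_j$, where the $G_j$ are uniformly effectively open and the numbers $\lambda(G_j) \leq 2^{-j}$ are uniformly computable. Schnorr random reals are Kurtz random. We need two standard facts.
\begin{enumerate}
\item[(a)] If $f \geq 0$ is lower semicomputable and its integral is a computable real number, then $f$ is finite at every Schnorr random point \cite{miyabe}.
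\item[(b)] If $x$ is not Schnorr random, then $x$ lies in infinitely many terms of a computable sequence of closed dyadic intervals whose total length is finite and computable \cite{dg}.
\end{enumerate}

Throughout, logarithms are to base $2$, and $e(x) = e^{2\pi i x}$. Given $(u_n)$, put
\[
 S^h_N(x) = \frac{1}{N} \sum_{n=1}^N e(h u_n(x)).
\]
By Weyl's criterion, $(u_n(x))$ is uniformly distributed modulo one if and only if $S^h_N(x) \to 0$ for every integer $h \geq 1$. The points where this fails form the \emph{exceptional set} of $(u_n)$.

For a continuously differentiable function $\varphi$ on $[0,1]$, let
\[
 V(\varphi) = \max |1/\varphi'| + \Var(1/\varphi'),
\]
where $\Var$ denotes total variation, and $V(\varphi) = \infty$ if $\varphi'$ has a zero. Call a sequence $(u_n)$ of continuously differentiable functions a \emph{weak Koksma sequence} if
\[
 \sum_{m < n \leq N} V(u_n - u_m) = O(N \log N).
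\]

Every Koksma sequence is a weak one. Indeed, each difference $u_n' - u_m'$ has constant sign, so $u_1, \ldots, u_N$ can be listed in increasing order of their derivatives. If $u_m$ and $u_n$ are $j$ places apart in that list, then
\begin{equation}
\label{rank:eq}
 |u_n' - u_m'| \geq jK,
\end{equation}
and monotonicity gives $V(u_n - u_m) \leq 2/(jK)$. For each $j$ there are fewer than $N$ such pairs.

\begin{theorem}
\label{schnorr:thm}
A point of $[0,1]$ is Schnorr random if and only if it lies in the exceptional set of no computable weak Koksma sequence. Moreover, a subset of $[0,1]$ is null if and only if it is contained in the exceptional set of some weak Koksma sequence.
\end{theorem}

Schnorr randomness has other characterizations by limiting frequencies, for instance through ergodic averages \cite{ghr}. The point here is that the hypothesis is an analytic condition of Koksma's type. The new part of the proof is the next lemma. In it, the functions complete their turns around the circle one at a time, so that at any point of a prescribed small set their values form at most two clusters.

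\begin{lemma}
\label{cluster:lemma}
For $k \geq 1$, let $W_k \subseteq [0,1]$ be a finite union of nondegenerate closed intervals with rational endpoints, such that $\lambda(W_k) \leq 2^{-10k-11}$. Then there is a weak Koksma sequence, computable from $(W_k)$, whose exceptional set contains every point lying in infinitely many $W_k$.
\end{lemma}

\begin{proof}
Set $u_1 = 0$. We define positive, continuous, piecewise linear functions $f_n$ for $n \geq 2$, and put $u_n(x) = u_{n-1}(x) + \int_0^x f_n$. At stage $k$, let $T = 4^k$ and $J = 3T/4$. We define the $J$ functions $f_n$ with $T/4 < n \leq T$. Choose an integer $a \geq T$ such that the endpoints of $W_k$ are multiples of $1/a$, and
\[
 \sum_{2 \leq n \leq T/4} \Var(f_n) \leq \frac{a^2}{2T}.
\]
Let $A = 16Ja$. Call the intervals $[i/A, (i+1)/A]$ \emph{cells}, and divide each cell into $J$ equal \emph{slots}. For $1 \leq l \leq J$, obtain $f_{T/4 + l}$ from the constant function $a$ by adding, on the $l$th slot of every cell contained in $W_k$, a tent function of area $1 - a/A$. All the data are rational and can be found effectively.

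Each tent has height at most $2AJ$, and $W_k$ contains $A \lambda(W_k)$ cells. Since $\lambda(W_k) \leq 2^{-11} T^{-5}$, the variations of the new functions add up to at most
\[
 4A^2J^2 \lambda(W_k) = 2^{10} J^4 a^2 \lambda(W_k) \leq \frac{a^2}{2T}.
\]
Now let $T/4 < n \leq T$ and $m < n$. The function $u_n' - u_m' = \sum_{m < i \leq n} f_i$ is at least $a$, and its variation is at most $a^2/T$. Therefore $V(u_n - u_m) \leq 1/a + 1/T \leq 2/n$. It follows that $(u_n)$ is a weak Koksma sequence.

Write $g_l(x) = \int_0^x f_{T/4+l}$. This function increases by exactly $1$ across each cell contained in $W_k$, and also across each interval $[i/a, (i+1)/a]$ not contained in $W_k$. So it takes integer values at the endpoints of all cells contained in $W_k$. Suppose $x$ lies in slot $l_0$ of such a cell. For $l \neq l_0$, the number $g_l(x)$ is within $a/A = 1/(16J)$ of an integer. Hence, for $T/4 < n \leq T$, the number $u_n(x)$ is within $1/16$, modulo one, of either $u_{T/4}(x)$ or $u_{T/4}(x) + g_{l_0}(x)$. Thus some arc of length $1/8$ contains at least $3/8$ of the points $u_1(x), \ldots, u_T(x)$ modulo one. That arc lies in one of the eight arcs $[i/8, (i+2)/8]$. If this happens for infinitely many $k$, then $(u_n(x))$ is not uniformly distributed.
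\end{proof}

\begin{proof}[Proof of Theorem~\ref{schnorr:thm}]
In one direction the argument is the classical one, made effective as in \cite{avigad,bg}. Integration by parts gives $|\int_0^1 e(h \varphi)| \leq V(\varphi)$ for $h \geq 1$. So, for a weak Koksma sequence, there is an integer $C$ such that $\int_0^1 |S^h_N|^2 \leq C \log(2N)/N$ for all $h$ and $N$. The function
\[
 f = \sum_{h \geq 1} 2^{-h} \sum_{M \geq 1} |S^h_{M^2}|^2
\]
is therefore integrable. Wherever it is finite, $S^h_{M^2} \to 0$ for every $h$, and hence $S^h_N \to 0$, since $(M+1)^2/M^2 \to 1$. Thus the exceptional set is null. If $(u_n)$ is computable, then $f$ is lower semicomputable, and the explicit bound on the tails shows that its integral is computable. By (a), the exceptional set contains no Schnorr random point.

Conversely, given a null set, choose closed dyadic intervals $I_j$, of finite total length, that cover each of its points infinitely often. Choose $j_1 < j_2 < \cdots$ with $\sum_{j \geq j_k} \lambda(I_j) \leq 2^{-10k-11}$, and apply Lemma~\ref{cluster:lemma} to $W_k = \bigcup_{j_k \leq j < j_{k+1}} I_j$. For a point that is not Schnorr random, (b) allows us to make all these choices computably.
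\end{proof}

\section{Koksma random reals that are not Kurtz random}
\label{kurtz:section}

Let $\cN(E,n)$ be the number of dyadic intervals $[i2^{-n}, (i+1)2^{-n})$ that meet the set $E$. We say that these intervals have \emph{order} $n$. We now return to Koksma's original hypothesis, under which the second assertion of Theorem~\ref{schnorr:thm} fails badly.

\begin{theorem}
\label{kurtz:thm}
There are an effectively closed set $C \subseteq [0,1]$ with
\[
 \log \cN(C,n) = O(\sqrt{n \log n})
\]
and a probability measure $\mu$ on $C$ such that the exceptional set of every Koksma sequence is $\mu$-null.
\end{theorem}

There are only countably many computable sequences, and $C$ has Lebesgue measure zero. So we obtain the following answer to the question raised in the introduction.

\begin{corollary}
\label{kurtz:cor}
There is a Koksma random real that is not Kurtz random, and hence not Schnorr random. It can be chosen so that its first $n$ binary digits have Kolmogorov complexity $O(\sqrt{n \log n})$.
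\end{corollary}

Avigad \cite{avigad} obtained the corresponding separation for UD randomness by placing a measure with Fourier decay on an effectively closed null set. We also work with a measure on such a set, but Section~\ref{powers:section} will show that Fourier decay does not suffice for nonlinear sequences. Instead, we prove a form of van der Corput's lemma for $\mu$. A monotone derivative has little variation on most of the small pieces of $C$, so the phase is nearly linear there, and it is enough to have cancellation for linear phases on each piece. This use of local linearization goes back to Kaufman \cite{kaufman:84}, and appears in \cite{acww,bb}. The use of random digits with small exponential sums goes back to Salem \cite{salem}.

We start with a special case of the criterion of Davenport, Erd\H{o}s, and LeVeque \cite{del}.

\begin{lemma}
\label{del:lemma}
Let $\mu$ be a finite measure, and let $Y_N$ be the average of the first $N$ terms of a uniformly bounded sequence of measurable functions. If $\int |Y_N|^2 \, d\mu = O((\log N)^{-6/5})$, then $Y_N \to 0$ almost everywhere.
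\end{lemma}

\begin{proof}
Let $N_j = \lceil 2^{j^{9/10}} \rceil$. Then $\sum_j \int |Y_{N_j}|^2 \, d\mu$ converges, so $Y_{N_j} \to 0$ almost everywhere. Since $N_{j+1}/N_j \to 1$, the full sequence does too.
\end{proof}

For $k \geq 10$, put
\[
 \ell_k = \lceil \log k \rceil, \qquad B_k = 2^{k \ell_k}, \qquad b_k = 2^{10 \ell_k}.
\]

\begin{lemma}
\label{digit:lemma}
There is a $k_0 \geq 10$ such that, for each $k \geq k_0$, one can compute a set $D_k \subseteq \{0, \ldots, B_k - 1\}$ of $b_k$ elements satisfying
\[
 \left| \frac{1}{b_k} \sum_{d \in D_k} e(\theta d) - \frac{1}{B_k} \sum_{d=0}^{B_k - 1} e(\theta d) \right| \leq k^{-4}
\]
for every real $\theta$.
\end{lemma}

\begin{proof}
Divide $\{0, \ldots, B_k - 1\}$ into $b_k$ blocks of equal size, and choose one element from each, uniformly and independently. The expected value of the first average is the second. Apply Hoeffding's inequality to the real and imaginary parts. For fixed $\theta$, the probability that the averages differ by at least $k^{-4}/2$ is at most $4\exp(-b_k k^{-8}/32) \leq 4 \exp(-k^2/32)$.

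Let $Q = 13 k^4 B_k$. For large $k$ we have $4Q \exp(-k^2/32) < 1$, so some choice makes the difference less than $k^{-4}/2$ at all multiples of $1/Q$. Such a choice can be found by search. Both averages are Lipschitz in $\theta$ with constant $2\pi B_k$, so moving $\theta$ to the nearest multiple of $1/Q$ changes their difference by at most $2\pi B_k/Q < k^{-4}/2$.
\end{proof}

Let $r_{k_0} = 1$ and $r_{k+1} = r_k/B_k$. Choose $d_k \in D_k$ uniformly and independently. Let $\mu_k$ be the distribution of $\sum_{i \geq k} d_i r_{i+1}$, which is a measure on $[0, r_k]$, and let $\mu = \mu_{k_0}$. The initial sum $\sum_{k_0 \leq i < k} d_i r_{i+1}$ is uniformly distributed on a set $P_k$ of
\[
 M_k = \prod_{k_0 \leq i < k} b_i
\]
distinct multiples of $r_k$. Thus $\mu$ is the average of the translates of $\mu_k$ by the elements of $P_k$. It is carried by the effectively closed set
\[
 C = \bigcap_{k \geq k_0} \bigcup_{p \in P_k} [p, p + r_k].
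\]
Notice that
\begin{equation}
\label{sizes:eq}
 \log B_k \sim k \log k, \qquad \log M_k \sim 10 k \log k, \qquad \log(1/r_k) \sim \tfrac{1}{2} k^2 \log k.
\end{equation}
If $r_{k+1} \leq 2^{-n} < r_k$, then $\cN(C,n) \leq 2M_{k+1}$, while $n > \log(1/r_k)$. By \eqref{sizes:eq}, this gives the bound on $\cN(C,n)$ in Theorem~\ref{kurtz:thm}.

\begin{lemma}
\label{local:lemma}
Let $F_k = k^4/r_k$. If $k \geq k_0$ and $F_k \leq |\xi| \leq F_{k+1}$, then
\[
 \left| \int e(\xi y) \, d\mu_k(y) \right| \leq 3k^{-4}.
\]
\end{lemma}

\begin{proof}
By independence, the integral is a product of averages over the sets $D_i$, $i \geq k$, each of modulus at most one. Keep only the factors with $i = k$ and $i = k+1$. By Lemma~\ref{digit:lemma}, their product is within $2k^{-4}$ of
\[
 \frac{1}{R} \sum_{d=0}^{R-1} e(\xi r_{k+2} d), \qquad \text{where } R = B_k B_{k+1} = \frac{r_k}{r_{k+2}}.
\]
We have $|\xi| r_{k+2} \leq (k+1)^4/B_{k+1} \leq 1/2$. So this geometric average has modulus at most $1/(2R|\xi| r_{k+2}) = 1/(2|\xi| r_k) \leq k^{-4}$.
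\end{proof}

\begin{lemma}
\label{vdc:lemma}
Suppose $\varphi$ is continuously differentiable on $[0,1]$, $\varphi'$ is monotone, and $|\varphi'| \geq A \geq 2$. Then
\[
 \int e(\varphi(x)) \, d\mu(x) = O\bigl((\log A)^{-6/5}\bigr),
\]
with an absolute implied constant.
\end{lemma}

\begin{proof}
We may assume that $A \geq F_{k_0}$. For $k \geq k_0$, let $J_k$ be the set where $F_k \leq |\varphi'| < F_{k+1}$. Since $\varphi'$ is monotone and has constant sign, $J_k$ is an interval. We have
\[
 \int_{J_k} e(\varphi) \, d\mu = \frac{1}{M_k} \sum_{p \in P_k} \int 1_{J_k}(p+y) \, e(\varphi(p+y)) \, d\mu_k(y).
\]
At most four of the intervals $[p, p+r_k]$ meet $J_k$ without being contained in it. For one that is contained in $J_k$, put $\omega_p = |\varphi'(p + r_k) - \varphi'(p)|$. By monotonicity,
\[
 |\varphi(p+y) - \varphi(p) - \varphi'(p) y| \leq r_k \omega_p \qquad (0 \leq y \leq r_k),
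\]
and the sum of the $\omega_p$ over these intervals is at most $F_{k+1}$. Applying Lemma~\ref{local:lemma} with $\xi = \varphi'(p)$, we get
\[
 \left| \int_{J_k} e(\varphi) \, d\mu \right| \leq 3k^{-4} + \frac{4 + 2\pi r_k F_{k+1}}{M_k} = 3k^{-4} + \frac{4 + 2\pi (k+1)^4 B_k}{M_k}.
\]
By \eqref{sizes:eq}, this is $O(k^{-4})$.

Now take $k$ with $F_k \leq A < F_{k+1}$. The intervals $J_i$ with $i \geq k$ partition $[0,1]$, so the whole integral is $O(k^{-3})$. Finally, $\log A < \log F_{k+1} = O(k^{5/2})$, and so $k^{-3} = O((\log A)^{-6/5})$.
\end{proof}

To finish the proof of Theorem~\ref{kurtz:thm}, let $(u_n)$ be a Koksma sequence and let $h \geq 1$. Expand the square, and apply \eqref{rank:eq} and Lemma~\ref{vdc:lemma} to the functions $h(u_n - u_m)$, using the trivial bound when $jK < 2$. This gives
\[
 \int |S^h_N|^2 \, d\mu \leq \frac{1}{N} + O\Biggl( \frac{1}{N} \sum_{1 \leq j < N} (\log (j+1))^{-6/5} \Biggr) = O\bigl((\log N)^{-6/5}\bigr),
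\]
with constants depending on $K$. Lemma~\ref{del:lemma} and Weyl's criterion show that the exceptional set is $\mu$-null. \qed

\section{A matching lower bound}
\label{lower:section}

The quantity $\sqrt{n \log n}$ is not an artifact of the construction.

\begin{theorem}
\label{lower:thm}
Let $\mu$ be a Borel probability measure carried by a set $E \subseteq [0,1]$, and suppose that
\[
 \log \cN(E,n) \leq \tfrac{1}{4} \sqrt{n \log n}
\]
for infinitely many $n$. Then there is a Koksma sequence whose exceptional set has $\mu$-measure one.
\end{theorem}

The idea is that a set this thin branches slowly. On a suitable range of scales we can guess the next digits of $x$ with a fair chance of success, and there are enough such ranges that some guess is almost certain to be right. We then use convex functions to force many terms of the sequence close to an integer wherever a guess is right. Interpolation modulo one on thin sets by smooth functions is a classical device; compare \cite{kaufman:67}. We need only the following version.

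\begin{lemma}
\label{interp:lemma}
Let $y_1 < \cdots < y_m$ be points of $[0,1]$ at distance at least $\delta$ from one another, and let $\beta_1, \ldots, \beta_m$ be real numbers. There is a continuously differentiable function $g$ on $[0,1]$ such that $g'$ is nondecreasing, $1 \leq g' \leq 1 + 2m/\delta$, and $g(y_i) \equiv \beta_i \pmod 1$ for each $i$.
\end{lemma}

\begin{proof}
If $m = 0$, take $g(x) = x$. Otherwise, let $g' = 1$ on $[0, y_1]$, with $g(y_1) = \beta_1$. On $[y_i, y_{i+1}]$, let $g'$ increase linearly by an amount $h_i \in [0, 2/(y_{i+1} - y_i))$. As $h_i$ varies, $g(y_{i+1})$ runs through every residue modulo one, so we can choose $h_i$ as required. Keep $g'$ constant on $[y_m, 1]$.
\end{proof}

Given a large $n$ satisfying the hypothesis of the theorem, put
\[
 t = \tfrac{1}{4}\sqrt{n \log n}, \qquad w = \lceil 2t \rceil, \qquad k = \lfloor n/(2w) \rfloor,
\]
and let $a_i = n - (k-i)w$ for $0 \leq i \leq k$. Thus $a_0 \geq n/2$, $a_k = n$, and $k \sim \sqrt{n/\log n}$.

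\begin{lemma}
\label{guess:lemma}
There are sets $U_1, \ldots, U_k$ such that $U_i$ is a union of at most $2^t$ dyadic intervals of order $a_i$, whose left endpoints lie in $[0,1]$ at distance at least $2^{-a_{i-1}}$ from one another, and
\[
 \mu(U_1 \cup \cdots \cup U_k) \geq 1 - 1/n - \exp(-n^{1/5}).
\]
\end{lemma}

\begin{proof}
Let $I_a(x)$ be the dyadic interval of order $a$ containing $x$. Outside a set of measure at most $1/n$, we have $\mu(I_n(x)) \geq 2^{-t}/n$. For such an $x$, let
\[
 p_i(x) = \mu(I_{a_i}(x)) / \mu(I_{a_{i-1}}(x)).
\]
The product of these $k$ numbers is at least $2^{-t}/n$. Since $t/k \sim \frac{1}{4} \log n$, the inequality of arithmetic and geometric means gives
\[
 \sum_{i=1}^k p_i(x) \geq k (n 2^t)^{-1/k} = n^{1/4 - o(1)} \geq 2n^{1/5}.
\]

Choose the sets $U_i$ at random, independently for different $i$, as follows. Toss a fair coin to select either the even-numbered or the odd-numbered dyadic intervals of order $a_{i-1}$. Inside each selected interval of positive measure, pick one subinterval of order $a_i$, with probability proportional to its measure. Let $U_i$ be the union of the intervals picked. Their left endpoints are separated as required, and there are at most $\cN(E, a_i) \leq \cN(E,n) \leq 2^t$ of them.

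A point $x$ as above lies in $U_i$ with probability $p_i(x)/2$. So it lies in none of the $U_i$ with probability at most $\exp(-n^{1/5})$. Fubini's theorem provides a suitable choice.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{lower:thm}]
Start with $u_1(x) = x$. Each later function will have the form $u_j = u_{j-1} + g$, with $g$ given by Lemma~\ref{interp:lemma}. Then, for $m < j$, the difference $u_j' - u_m'$ is nondecreasing and at least $1$, so the result is a Koksma sequence.

We proceed in stages. Suppose that $u_1, \ldots, u_T$ have been defined before stage $s$, and let $L = \max u_T'$. Choose a large $n$ satisfying the hypothesis, and take the sets given by Lemma~\ref{guess:lemma}. For $i = 1, \ldots, k$ in turn, define the functions $u_j$ with $4^{i-1}T < j \leq 4^i T$. In each case, use Lemma~\ref{interp:lemma} to make $u_j$ an integer at the left endpoints of the intervals of $U_i$.

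Every increment $g$ used up to the end of the $i$th block satisfies $g' \leq 2^{t + 2 + a_{i-1}}$. So for $j$ in that block,
\[
 0 < u_j' \leq L + 4^k T \, 2^{t + 2 + a_{i-1}}.
\]
Since $a_i \geq n/2$ and $a_i - a_{i-1} \geq 2t$, the increase of $u_j$ across an interval of $U_i$ is at most
\[
 L \, 2^{-n/2} + T \, 2^{2k + 2 - t}.
\]
As $k = o(t)$, we can choose $n$ so large that this is at most $1/8$, and also that $\mu(U_1 \cup \cdots \cup U_k) \geq 1 - 2^{-s}$. Then, for $x \in U_i \cap [0,1]$, at least three quarters of the first $4^i T$ terms of $(u_j(x))$ have fractional part in $[0, 1/8]$. By the Borel--Cantelli lemma, $\mu$-almost every $x$ is caught in this way at all sufficiently late stages, and so lies in the exceptional set.
\end{proof}

\section{UD random reals that are not Koksma random}
\label{powers:section}

For a finite measure $\nu$, write $\hat \nu(\xi) = \int e(\xi x) \, d\nu(x)$. The \emph{Fourier dimension} of a Borel set of reals is the supremum of those $s \in [0,1]$ for which some nonzero finite measure $\nu$ gives full mass to the set and satisfies $\hat \nu(\xi) = O(|\xi|^{-s/2})$.

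\begin{theorem}
\label{powers:thm}
For every integer $c \geq 16$ there is a nonzero finite positive measure $\nu$ on $[c, c+1]$ such that
\[
 \hat \nu(\xi) = O(|\xi|^{-\eta}), \qquad \text{where } \eta = \frac{\log(\sqrt{c}/2)}{\log(2c+2)},
\]
and such that the averages of the sequence $(\cos 2\pi x^n)$ tend to $1/2$ for $\nu$-almost every $x$. In particular, the set of $x > 1$ for which $(x^n)$ is not uniformly distributed modulo one has Fourier dimension one.
\end{theorem}

The last assertion follows from the others, because $\eta \to 1/2$ as $c \to \infty$. The measure will be a Riesz product in which the usual linear phases are replaced by powers.

\begin{proof}
Let $I = [c, c+1]$. By a \emph{phase of degree $t$}, where $t \geq 2$, we mean a polynomial $\varphi(x) = \sum_{j=2}^t h_j x^j$ with integer coefficients, $|h_j| \leq 2$, and $h_t \neq 0$. Comparing the leading term with a geometric series shows that, on $I$,
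\[
 c^{t-1} \leq |\varphi'| \leq (2c+2)^t, \qquad |\varphi''| \geq c^{t-2}.
\]
We use the first and second derivative tests \cite[Lemmas 4.2 and 4.4]{titchmarsh}. These say that $|\int_I e(\psi)| \leq 1/A$ if $\psi'$ is monotone and $|\psi'| \geq A$, and that $|\int_I e(\psi)| \leq 4/\sqrt{A}$ if $|\psi''| \geq A$.

Let $R_1 = 1$ and
\[
 R_N(x) = \prod_{j=2}^N (1 + \cos 2\pi x^j).
\]
The difference $R_t - R_{t-1}$ is a linear combination of functions $e(\varphi)$, with $\varphi$ a phase of degree $t$, and the absolute values of its coefficients add up to $2^{t-2}$. By the first derivative test,
\[
 \left| \int_I R_N - 1 \right| \leq \sum_{t \geq 2} 2^{t-2} c^{1-t} = \frac{1}{c-2}.
\]
By the second, for every real $\xi$,
\begin{equation}
\label{riesz:eq}
 \left| \int_I (R_t(x) - R_{t-1}(x)) \, e(\xi x) \, dx \right| \leq 4 \, (2/\sqrt{c})^{t-2}.
\end{equation}
Hence the Fourier transforms of the positive measures $R_N \, dx$ on $I$ converge, and these measures converge weakly to a nonzero measure $\nu$.

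For large $|\xi|$, let $m$ be the largest integer with $(2c+2)^m \leq |\xi|/2$. If $\varphi$ is zero or a phase of degree at most $m$, then $\varphi' + \xi$ is monotone and has absolute value at least $|\xi|/2$. We use the first derivative test on the terms of $R_m$, and \eqref{riesz:eq} for $t > m$. This gives
\[
 \hat \nu(\xi) = O\bigl(2^m/|\xi| + (2/\sqrt{c})^m\bigr) = O\bigl((2/\sqrt{c})^m\bigr) = O(|\xi|^{-\eta}).
\]

Now let $X_n(x) = \cos 2\pi x^n - 1/2$. The function
\[
 X_n(x)(1 + \cos 2\pi x^n) = \tfrac{1}{2} \cos 2\pi x^n + \tfrac{1}{2} \cos 4\pi x^n
\]
has no constant term. So, for $2 \leq m < n \leq N$, the expansion of $X_m X_n R_N$ involves only phases of degree $t \geq n$. The coefficients of those of degree $t$ have absolute values adding up to at most $2^{t-1}$. Using the first derivative test and letting $N \to \infty$, we obtain
\[
 \left| \int X_m X_n \, d\nu \right| \leq \sum_{t \geq n} (2/c)^{t-1} = O(2^{-n}).
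\]
Therefore $\int |\sum_{n \leq N} X_n|^2 \, d\nu = O(N)$. By Lemma~\ref{del:lemma}, the averages of $(X_n)$ tend to zero $\nu$-almost everywhere.
\end{proof}

\begin{corollary}
\label{powers:cor}
There is a UD random real that is not Koksma random.
\end{corollary}

\begin{proof}
Take $\nu$ as above, with $c = 16$. For distinct integers $a_n$ and $h \geq 1$, the mean square of $N^{-1} \sum_{n \leq N} e(h a_n x)$ with respect to $\nu$ is $O(N^{-1} \sum_{j \leq N} j^{-\eta})$. By Lemma~\ref{del:lemma}, the sequence $(a_n x)$ is uniformly distributed modulo one for $\nu$-almost every $x$. Hence $y = x - 16$ is UD random for $\nu$-almost every $x$. But almost every such $y$ lies in the exceptional set of the computable Koksma sequence $u_n(y) = (y + 16)^n$.
\end{proof}

\section{Final comments}

Corollaries~\ref{kurtz:cor} and~\ref{powers:cor} place Koksma randomness strictly between Schnorr randomness and UD randomness. Theorem~\ref{schnorr:thm} accounts for the first gap. Koksma's argument, in its natural generality, detects every null set, whereas a monotone derivative cannot bend often enough to follow even a very thin Cantor set.

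Theorems~\ref{kurtz:thm} and~\ref{lower:thm} determine the order of the critical size, but we have made no attempt to optimize the constants.
\begin{quote}
What is the infimum of the numbers $\kappa$ such that Koksma's theorem holds for a probability measure carried by a set $E$ with $\log \cN(E,n) \leq \kappa \sqrt{n \log n}$ for all large $n$?
\end{quote}

The proof of Theorem~\ref{lower:thm} depends on the measure, and so does not apply directly to individual reals. This suggests asking whether the complexity bound in Corollary~\ref{kurtz:cor} is also optimal:
\begin{quote}
Can the first $n$ binary digits of a Koksma random real have Kolmogorov complexity $o(\sqrt{n \log n})$?
\end{quote}

\end{document}
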